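\documentclass[twoside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RL}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}{Theorem}

\title{Optimal Sketching and Subsampling for Maximum Likelihood\\ Estimation in $p$-Generalized Probit Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of a $\mu$-complex data set of $n$ points in $d$ dimensions is needed to compute a $(1+\eps)$-approximate maximum likelihood estimator for $p$-generalized probit regression, $p>1$. We determine the answer up to polylogarithmic factors in two models. An oblivious linear sketch, which can be maintained in one pass over a turnstile stream, needs $\mu d/\eps^{1+p/2}$ rows for $p\le 2$ and $\mu^{2/p}n^{1-2/p}d/\eps^2$ rows for $p>2$. Adaptive subsampling, where the features are known and the labels are queried, needs $\mu d/\eps$ labels for every $p>1$. The upper bounds are attained in polynomial time. The lower bounds hold for unlimited computation, once $n$ is polynomially large in the other parameters. Our algorithms do not construct a coreset. They extract a sequence of random convex functions from the data and combine them by exponential weights.
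\end{abstract}

\section{INTRODUCTION}
Probit regression is a standard model for binary responses. It explains a label $y\in\{0,1\}$ by a row vector of features $z\in\RL^d$ via $\Pr[y=1]=\Phi(z\beta)$, where $\Phi$ is the standard normal cdf. \citet{MOP22} replaced $\Phi$ by
\[
\Phi_p(r)=\int_{-\infty}^r\varphi_p(t)\,dt,\qquad \varphi_p(t)=\frac{p^{1-1/p}}{2\Gamma(1/p)}\,e^{-|t|^p/p},
\]
so that $p$ controls how strongly outliers affect the fit. They showed that the maximum likelihood estimator (MLE) can be approximated from a \emph{coreset}, a small weighted subset of the data that preserves the loss of every $\beta$ up to a factor $1\pm\eps$. Its size is polynomial in $d$ and nearly linear in a parameter $\mu$ that measures how close the data is to being separable.

The purpose of the coreset is to obtain one good parameter vector. We ask what this goal costs by itself, for the two usual ways of reducing data.

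The first is an \emph{oblivious linear sketch} $\Pi X$ of the data matrix $X$, where the random matrix $\Pi$ is drawn without seeing $X$. Such a sketch can be maintained over a \emph{turnstile stream}, in which single entries of $X$ are increased and decreased in any order, and sketches held by different machines can be added. The difficulty is that the loss is one-sided. Points that are classified correctly with a large margin add almost nothing to the loss, but they add a lot of noise to the sketch.

The second is \emph{subsampling}. Here the features are known, the labels are expensive, and we wish to look at as few labels as possible.

\subsection{Related Work}
The parameter $\mu$ was introduced for logistic regression by \citet{MSSW18}, who showed that small coresets do not exist without such an assumption. Smaller coresets followed \citep{MMR21}, down to $\tilde O(\mu d/\eps^2)$ points for the logistic loss and for $\max\{0,r\}^p$ with $p\le2$ \citep{MO24a}. For $p$-probit regression, \citet{WY23} obtained $\tilde O(\mu d^{1+\max\{1,p/2\}}/\eps^2)$ points in one pass over a stream of rows. \citet{DDK24} proved space lower bounds for evaluating the logistic loss. Summaries that preserve all loss values inherit the lower bounds for $\ell_p$ norms, namely $\tilde\Omega(d^{p/2})$ for $p\ge2$ and $\tilde\Omega(\eps^{-2})$ when $p$ is not an even integer \citep{LWW21}.

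Oblivious sketches for logistic regression were developed by \citet{MOW21,MOW23}. They give constant factors, or $1+\eps$ with a size exponential in $1/\eps$. Closest to our first result is the work of \citet{MO24b}, who gave a turnstile algorithm of polynomial size for $p$-probit regression with $p\le2$. It simulates a leverage score coreset and spends at least $\eps^{-p}$ sketch rows on each sampled point. For $p>2$, the algorithm of \citet{MOP22} uses a sketch with $n^{1-2/p}\,\mathrm{poly}(d,\log n)$ rows followed by a second pass, and a factor $n^{1-2/p}$ is needed even to sketch a norm \citep{ANPW13}. Sketches for the symmetric $\ell_p$ regression loss were studied by \citet{LLW23}.

Subsampling for generalized linear models has a large asymptotic literature, see e.g.\ \citet{WZM18}. Leverage scores and Lewis weights do not depend on the labels, so the coreset sizes above are also bounds on the number of labels. For $\ell_p$ regression with real responses and $p>2$, roughly $d^{p/2}$ labels are necessary \citep{MMWY22}.

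We use several known ideas. Our sketch consists of CountSketches \citep{CCF04} of nested subsamples \citep{IW05,BO13}. Spending a fresh sketch on each step of a stochastic optimizer goes back to \citet{MWZ22}, and importance weighted label queries to \citet{BDL09}. Our optimizer is continuous exponential weights \citep{Cover91,HAK07}, and running it on surrogate losses adapted to the current distribution is inspired by \citet{BLE17}. One step borrows the Laplace mechanism of \citet{DMNS06}. The lower bound for sketches views them as Gaussian channels, as in \citet{PW11}.

\subsection{Our Contribution}
\begin{itemize}
\item We determine the sketching dimension of $p$-probit regression for every $p>1$, jointly in $\mu,d,\eps$ and $n$. For $1<p<2$ the exponent of $1/\eps$ is $1+p/2$. Thus the MLE can be recovered from a sketch that is too small to preserve the loss function.
\item We determine the number of labels needed for the MLE. It is $\tilde\Theta(\mu d/\eps)$ for every $p>1$, so neither the factor $d^{p/2}$ nor the factor $\eps^{-2}$ of coresets is needed.
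\item Both algorithms use $\mu$ only at the MLE, and not as a supremum over all directions.
\item We show how to optimize from rows that are known only up to a constant relative error. We replace the loss of each such row by a convex function with two linear pieces, and prove that the bend of this function pays for the bias caused by the noise.
\end{itemize}

\section{TECHNICAL OVERVIEW}
This section states the results and the lemmas, and derives the upper bounds. The remaining proofs are in the appendix.

\subsection{Preliminaries}
Fix $p>1$. Given data $(z_i,y_i)$, $i\in[n]$, let $X\in\RL^{n\times d}$ have the rows $x_i=-(2y_i-1)z_i$. The negative log-likelihood is
\[
f(\beta)=\sum_{i=1}^n g(x_i\beta),\qquad g(r)=-\ln\Phi_p(-r).
\]
We put $f^*=\min f$ and call $\tilde\beta$ an \emph{$\eps$-approximate MLE} if $f(\tilde\beta)\le(1+\eps)f^*$.

\begin{mydef}[\citet{MOP22}]
$X$ is $\mu$-complex if $\sum_{x_i\beta>0}|x_i\beta|^p\le\mu\sum_{x_i\beta<0}|x_i\beta|^p$ for all $\beta\in\RL^d$.
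\end{mydef}

Constants $C$, and those hidden by $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $p$. A tilde hides powers of $\log(n/\eps)$. We may assume that $1\le\mu,d\le n$ and that $\eps$ is below a small constant. Running times count operations on real numbers and evaluations of $g$ and its derivatives.

\subsection{Sketches and Subsamples for $p$-Probit Regression}
Let
\[
m_p=\begin{cases}\mu d/\eps^{1+p/2}, & \text{for } 1<p\le 2,\\ \mu^{2/p}n^{1-2/p}d/\eps^2, & \text{for } p>2.\end{cases}
\]
Our lower bounds hold in the range
\begin{equation}\label{eq:range}
\mu\ge C,\qquad d\ge\ln^2n,\qquad \eps\le\ln^{-2}n,\qquad n\ge(\mu d/\eps)^C.
\end{equation}
The upper bounds need no such restriction. An algorithm \emph{succeeds} if, for every $\mu$-complex $X$, it returns an $\eps$-approximate MLE with probability at least $2/3$.

\begin{thm}\label{thm:sketch}
(a) There are a distribution over matrices $\Pi\in\{-1,0,1\}^{m\times n}$ with $m=\tilde O(m_p)$ and a polynomial time algorithm that succeeds given only $\Pi$ and $\Pi X$. The sketch can be maintained in one pass over a turnstile stream using $\tilde O(m_pd)$ words.

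(b) In the range \eqref{eq:range}, every successful algorithm that sees only $M$ non-adaptive, possibly random, linear measurements of the entries of $X$ has $M=\tilde\Omega(m_pd)$. In particular, every sketch $\Pi X$ needs $\tilde\Omega(m_p)$ rows.
\end{thm}

\begin{thm}\label{thm:labels}
(a) There is a successful polynomial time algorithm that knows $z_1,\dots,z_n$ and adaptively queries $\tilde O(\mu d/\eps)$ labels.

(b) In the range \eqref{eq:range}, every successful algorithm queries $\Omega(\mu d/(\eps\ln\mu))$ labels.
\end{thm}

For standard probit regression the two answers are $\mu d/\eps^2$ rows and $\mu d/\eps$ labels. Both upper bounds use $\mu$-complexity only through the inequality
\begin{equation}\label{eq:local}
n+\|X\beta^*\|_p^p\lesssim\mu f(\beta^*)
\end{equation}
at one minimizer $\beta^*$. They hold for all data that satisfy it.

\paragraph*{High Level Description of the Algorithm}
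\begin{enumerate}
\item We find a convex body $K$ that contains $\beta^*$ and on which $X\beta$ is not much larger than $X\beta^*$. We start from the uniform distribution $\pi_1$ on $K$.
\item In round $t=1,\dots,T$ we estimate the mean $\beta_t$ and the covariance of $\pi_t$. From a fresh block of the sketch, or from one new label, we build a convex function $\ell_t$. We then set $\pi_{t+1}\propto\pi_te^{-\eta\ell_t}$.
\item We output $\bar\beta=\frac1T\sum_t\beta_t$.
\end{enumerate}
A block has only polylogarithmically many rows, so the size of the sketch is essentially $T$. Since all $\ell_t$ are convex, each $\pi_t$ is log-concave and can be sampled efficiently.

\paragraph*{Properties of the Loss Function}
For $q\in(1,2]$, call a positive increasing $C^2$ function $g$ \emph{$q$-regular} if, for a constant $\kappa\ge2$,
\[
g'^2\le\kappa\,g\,g''\qquad\text{and}\qquad g''\le g^{1-2/q}/\kappa .
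\]
Then $g$ is convex, $g'\le g^{1-1/q}$, and $g^{1/q}$ is $1$-Lipschitz.

\begin{lem}\label{lem:g}
The $p$-probit loss satisfies $g'^2\lesssim gg''$ and $\max\{0,r\}^p/p\le g(r)\lesssim1+|r|^p$. If $X$ is $\mu$-complex, then $f$ has a minimizer and \eqref{eq:local} holds. Moreover:
\begin{enumerate}
\item[(i)] If $p\le2$, then $g/\Lambda$ is $p$-regular for a constant $\Lambda$.
\item[(ii)] If $p>2$ and $A\gtrsim1$, let $g_A$ equal $g$ up to the point where $g=100A+1$, and its second order Taylor polynomial at that point afterwards. Then $g_A/\Lambda$ is $2$-regular for some $\Lambda\asymp A^{1-2/p}$.
\end{enumerate}
\end{lem}

A sketch reveals $x_i\beta_t$ only up to an error $s$. We therefore use secants of width $s$ in place of derivatives. For $a\in\RL$ and $s>0$ define
\[
E=g(a+s)-g(a),\qquad\delta=g(a+s)+g(a-s)-2g(a),\qquad h_{a,s}(t)=\frac{g(a+s)-g(a-s)}{2s}\,t+\frac{\delta}{2s}\,|t|.
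\]
The function $h_{a,s}$ is convex, and both of its slopes lie in $[0,E/s]$.

\begin{lem}\label{lem:secant}
Let $g$ be $q$-regular and $|r-a|\le s$. Then
\begin{enumerate}
\item[(i)] $h_{a,s}(t)\le g(r+t)-g(r)+2\delta$ for all $t\in\RL$;
\item[(ii)] $E^2\lesssim g(a+s)\,\delta$;
\item[(iii)] if $50s\le\tau g(a)^{1/q}$ for some $\tau\le1$, then $\delta\lesssim\tau^2g(r)$.
\end{enumerate}
\end{lem}

\paragraph*{Exponential Weights}
We use the following facts from \citet{LV06,LV07}. Linear images of log-concave distributions are log-concave. A real log-concave variable $U$ with standard deviation $\sigma$ has density at most $1/\sigma$, and hence satisfies the first of the inequalities
\begin{equation}\label{eq:lc}
\E|U-a|\ge\sigma/4\ \text{ for all }a,\qquad\Pr[U\ge\E U]\ge1/e,\qquad\Pr[|U-\E U|>t\sigma]\le e^{1-t}.
\end{equation}
Suppose that $K$ has a membership oracle and lies between known balls of radii $1$ and $R$, and that $\phi$ is convex with $|\phi|\le R$ on $K$. Then one can sample from $\pi\propto e^{-\phi}$ on $K$, up to inverse polynomial total variation distance, in time polynomial in $d$ and $\log R$. Polynomially many samples give, except with probability $1/(100T)$, a point $\beta_\pi\in K$ and a matrix $\Sigma$ such that for all row vectors $x$
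\begin{equation}\label{eq:moments}
|x(\beta_\pi-\E_\pi\beta)|\le\frac{\sqrt{\operatorname{Var}_\pi(x\beta)}}{nT},\qquad\tfrac12\operatorname{Var}_\pi(x\beta)\le\|x\|_\Sigma^2:=x\Sigma x^T\le2\operatorname{Var}_\pi(x\beta).
\end{equation}
We set $\beta_t=\beta_{\pi_t}$ and assume that $T$ exceeds a large constant. Write $\M_\pi(\ell)=-\frac1\eta\ln\E_\pi e^{-\eta\ell}$.

\begin{lem}\label{lem:ew}
Suppose that in every round, conditionally on the past and for all $\beta\in K$,
\begin{equation}\label{eq:progress}
\E\big[\M_{\pi_t}(\ell_t)-\ell_t(\beta)\big]\ge(1-\eps')f(\beta_t)-f(\beta)-\zeta .
\end{equation}
Then $\displaystyle(1-\eps')\,\E f(\bar\beta)\le\min_Kf+\zeta+\frac{\max_Kf}{T}+\frac{d\ln T}{\eta T}$.
\end{lem}

\paragraph*{One Round of Subsampling}
Given a number $Y\ge2ng(0)$, let $K=\{\beta:\sum_ig(|z_i\beta|)\le Y\}$, restricted to the span of the $z_i$. We draw one index $i$ with probability $\rho_i$ proportional to $g(|z_i\beta_\pi|)$, query its label, and put $\ell(\beta)=g(x_i\beta)/\rho_i$. Then $\E\ell=f$ and $\ell(\beta_\pi)\le Y$.

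\begin{lem}\label{lem:label}
With $\eta=1/(CY)$, this choice satisfies \eqref{eq:progress} with $\eps'=0$ and $\zeta=O(Y/T)$.
\end{lem}

\paragraph*{The Sketch}
Let $L=\lceil\log_2(nT/\eps)\rceil$ and let $\lambda\in[10L,20L)$ be a power of two. The sketch consists of independent \emph{blocks}, each built as follows. Put $S_0=[n]$, and obtain $S_j$ for $j=1,\dots,L$ by keeping each element of $S_{j-1}$ with probability $1/2$. Each level $j$ has $\lambda$ \emph{repetitions}. A repetition hashes $[n]$ into $512\lambda$ buckets and has two independent sets of random signs. For each set of signs and each bucket, we store the signed sum of the rows $x_i$, $i\in S_j$, in that bucket.

All selection bits, hash values and signs come from independent hash functions, each of which is $2\lambda$-wise independent. A block has $O(\lambda^3)$ rows, and its seeds take $O(\lambda^3)$ words. For $i\in S_j$, multiplying the bucket of $i$ by the sign of $i$ gives an estimate of $x_i$. So every repetition provides a \emph{first} and a \emph{second} estimate.

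From here until the proof of the theorems, $g$ is any $q$-regular function and $Y\ge f(0)$ is a given number.

\begin{lem}\label{lem:region}
From $O(d\lambda)$ blocks we can compute a seminorm $\mathcal N^{1/q}$, where $\mathcal N(\beta)=\|Q\beta\|_q^q$ for an explicit matrix $Q$, with the following properties. For each $\beta$ we have $\E\mathcal N(\beta)\le(L+1)\|X\beta\|_q^q$. Except with probability $2^{-\lambda}$, we have $\|X\beta\|_q^q\lesssim\lambda\,\mathcal N(\beta)$ for all $\beta$.
\end{lem}

We take $K=\{\beta:\mathcal N(\beta)\le100(L+1)Y\}$, restricted to the row space of $Q$. On the event of the lemma, $Q$ and $X$ have the same kernel and $\|X\beta\|_q^q\lesssim\lambda^2Y$ on $K$.

\paragraph*{Decoding One Block}
The input is $\beta_\pi$, $\Sigma$ and a parameter $\tau\le1$. Put
\[
Y_1=C\lambda^2Y,\qquad\nu_j=(2^{-j}Y_1)^{1/q},\qquad s_j=2\lambda^2\nu_j .
\]
Here $\nu_j$ is the size of the noise on level $j$.
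\begin{enumerate}
\item For each $j$ and $i\in S_j$, let $\bar r_{ij}$ and $\bar\sigma_{ij}$ be the medians of $\tilde x\beta_\pi$ and of $\|\tilde x\|_\Sigma$ over the $\lambda$ first estimates $\tilde x$ of $x_i$. Add to each an independent standard Laplace variable times $\lambda\nu_j$, and call the results $a_{ij}$ and $b_{ij}$.
\item Row $i$ \emph{stops} at the first level $j$ for which $i\in S_j$ and $\max\{b_{ij},\,\tau g(a_{ij})^{1/q}\}\ge50s_j$. Let $I$ be the set of rows that stop. For such a row put $w_i=2^j$, $a_i=a_{ij}$ and $h_i=h_{a_i,s_j}$.
\item Let $\hat x_i$ be the second estimate of $x_i$ on that level. We take it from the first repetition in which the bucket of $i$ contains no other $k\in S_j$ with $\bar\sigma_{kj}>2\nu_j$, or from repetition $1$ if there is none.
\item Return $\ell(\beta)=\sum_{i\in I}w_i\,h_i\big(\hat x_i(\beta-\beta_\pi)\big)$ and $V=\sum_{i\in I}w_i\,g(a_i)$.
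\end{enumerate}

By Lemma~\ref{lem:secant}, using a row causes a bias of order $\delta$, and the two stopping conditions give two ways to pay for it. In the second case $\delta$ is a $\tau^2$ fraction of the loss of the row. In the first case $\pi$ is much wider than $s_j$ in direction $x_i$. The bend of $h_i$ then penalizes a typical point of $\pi$ by a large multiple of $\delta$, which moves mass towards the optimum.

\begin{lem}\label{lem:block}
Assume that $\|X\beta\|_q^q\lesssim\lambda^2Y$ on $K$.
\begin{enumerate}
\item[(i)] Let $\pi$ be log-concave on $K$ and let \eqref{eq:moments} hold. Put $\tau=\sqrt\eps$ and $\eta=\eps^{q/2}/(C\lambda^8Y)$. Except with probability $O(nL2^{-\lambda})$, the function $\ell$ coincides with a random convex function that satisfies \eqref{eq:progress} with $\eps'=O(\eps)$ and $\zeta=O(\lambda^6Y/T)$.
\item[(ii)] Let $\beta_\pi\in K$ be arbitrary, $\Sigma=0$ and $\tau=1$. Except with probability $O(TnL2^{-\lambda})$, the average of $V$ over $T$ blocks lies between $\frac12f(\beta_\pi)-O(\lambda^9Y/T)$ and $2f(\beta_\pi)+O(\lambda^9Y/T)$.
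\end{enumerate}
\end{lem}

\paragraph*{Lower Bounds}
The hard instance for sketches hides a small slope in a random set of misclassified points. Many correctly classified points act as Gaussian noise in the sketch, but leave the loss flat. To prevent the sketch from reading the slope off a few isolated points, the misclassified points must carry noise as well. The curvature of $g$ limits the relative size of this noise to $\sqrt\eps$, which produces the exponent $1+p/2$. For $p>2$ it is best to put the slope into a single point.

\subsection{Proof of Theorems \ref{thm:sketch}(a) and \ref{thm:labels}(a)}
\begin{proof}
\emph{A routine for given $Y$.} In both models we run the $T$ rounds to obtain $\bar\beta\in K$, and then compute an estimate $\hat f$ of $f(\bar\beta)$. We claim that
\begin{align}
\tfrac12f(\bar\beta)-R\le\hat f\le2f(\bar\beta)+R\quad&\text{except with probability }O(1/(nT)),\label{eq:r1}\\
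f(\bar\beta)\le(1+O(\eps))f(\beta^*)+R\quad&\text{with probability at least }0.9.\label{eq:r2}
\end{align}
For the sketch, $R=O(\lambda^9dY/(\eps^{q/2}T))$, and \eqref{eq:r2} holds for any fixed $\beta^*$ with $\|X\beta^*\|_q^q\le Y$. For subsampling, $R=O(dY\ln(nT)/T)$, and \eqref{eq:r2} holds for any $\beta^*$ with $\sum_ig(|x_i\beta^*|)\le Y$.

For the sketch, \eqref{eq:r1} follows from Lemma~\ref{lem:region} and Lemma~\ref{lem:block}(ii), using $T$ fresh blocks. For subsampling it follows from Chernoff's bound, applied to $T$ fresh draws of $\ell(\bar\beta)\in[0,Y]$ with $\bar\beta$ in the role of $\beta_\pi$.

For \eqref{eq:r2}, note that $K$ contains $\beta^*$ modulo the kernel of $X$. For the sketch this holds with probability $0.99$ by Markov's inequality. Consider the process in which moment estimates violating \eqref{eq:moments} are replaced by the exact moments, and $\ell_t$ is replaced by the function from Lemma~\ref{lem:block}(i). It agrees with the algorithm with probability $0.98$. We have $\max_Kf\lesssim\lambda^2Y$ for the sketch and $\max_Kf\le Y$ for subsampling. So Lemma~\ref{lem:ew}, together with Lemma~\ref{lem:block}(i) or Lemma~\ref{lem:label}, bounds the expectation of the non-negative variable $f(\bar\beta)-\min_Kf$ by $O(\eps)\min_Kf+R/20$. Markov's inequality gives \eqref{eq:r2}.

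After orthonormalizing the columns of $Q$, respectively of the feature matrix, $K$ lies between balls whose radii have a polynomial ratio. The functions $\eta\ell_t$ are polynomially bounded on $K$ (for the sketch see Appendix~\ref{app:sketch}). Hence the routine runs in polynomial time.

\emph{Choosing $Y$.} By \eqref{eq:local}, $f^*$ lies between $\Omega(n/\mu)$ and $ng(0)$. For a guess $A\gtrsim n/\mu$ we use the following settings, with $\Lambda$ from Lemma~\ref{lem:g}:
\begin{center}
\begin{tabular}{llll}
model & loss & $Y$ & $T$\\\hline
sketch, $p\le2$ & $g/\Lambda$, $q=p$ & $C\mu A$ & $\tilde O(m_p)$\\
sketch, $p>2$ & $g_A/\Lambda$, $q=2$ & $Cn^{1-2/p}(\mu A)^{2/p}$ & $\tilde O(m_p)$\\
subsampling & $g$ & $C\mu A$ & $\tilde O(\mu d/\eps)$
\end{tabular}
\end{center}
In each case $Y\gtrsim n$, so the required lower bound on $Y$ holds for large $C$. The choice of $T$ makes $R$ at most $\eps A$ after undoing the scaling by $\Lambda$. If $A\ge f^*$, then $\beta^*$ meets the condition of \eqref{eq:r2} by \eqref{eq:local}. For $p>2$ this uses $\|X\beta^*\|_2^2\le n^{1-2/p}\|X\beta^*\|_p^2$. Also, if one of the total losses under $g$ and $g_A$ is at most $100A$ at some $\beta$, then the two are equal there.

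We run the routine for $O(\log n)$ guesses that double from $\Omega(n/\mu)$ to $2ng(0)$, and accept a guess if $\hat f\le5A$ in the original scale. By \eqref{eq:r1}, an accepted guess satisfies $f^*\le11A$. By \eqref{eq:r1} and \eqref{eq:r2}, the guess in $[f^*,2f^*)$ is accepted. So eleven times the smallest accepted guess lies in $[f^*,22f^*]$. A last run with this value and fresh randomness returns $\bar\beta$ with $f(\bar\beta)\le(1+O(\eps))f^*$. The total failure probability is below $1/3$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{CONCLUSION}
We have found the cost of approximating the $p$-probit MLE, for every $p>1$, from a linear sketch and from a subsample of the labels. In both models we solve the estimation problem without approximating the loss function everywhere. Our results are theoretical, and we report no experiments. The polylogarithmic factors are large, a stream update takes $\tilde O(m_p)$ time, and decoding takes time polynomial in $n$. It would be interesting to reach the same dimension with a sparse sketching matrix, and to determine how many rounds of adaptivity the label bound requires.

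\begin{thebibliography}{99}\small
\bibitem[Andoni et~al.(2013)]{ANPW13} A.~Andoni, H.~L. Nguyen, Y.~Polyanskiy, and Y.~Wu. Tight lower bound for linear sketches of moments. \emph{ICALP}, 2013.
\bibitem[Beygelzimer et~al.(2009)]{BDL09} A.~Beygelzimer, S.~Dasgupta, and J.~Langford. Importance weighted active learning. \emph{ICML}, 2009.
\bibitem[Braverman and Ostrovsky(2013)]{BO13} V.~Braverman and R.~Ostrovsky. Generalizing the layering method of Indyk and Woodruff. \emph{APPROX}, 2013.
\bibitem[Bubeck et~al.(2017)]{BLE17} S.~Bubeck, Y.~T. Lee, and R.~Eldan. Kernel-based methods for bandit convex optimization. \emph{STOC}, 2017.
\bibitem[Charikar et~al.(2004)]{CCF04} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theor. Comput. Sci.}, 312, 2004.
\bibitem[Cover(1991)]{Cover91} T.~M. Cover. Universal portfolios. \emph{Math. Finance}, 1, 1991.
\bibitem[Dexter et~al.(2024)]{DDK24} G.~Dexter, P.~Drineas, and R.~Khanna. The space complexity of approximating logistic loss. \emph{NeurIPS}, 2024.
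\bibitem[Dwork et~al.(2006)]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem[Hazan et~al.(2007)]{HAK07} E.~Hazan, A.~Agarwal, and S.~Kale. Logarithmic regret algorithms for online convex optimization. \emph{Mach. Learn.}, 69, 2007.
\bibitem[Indyk and Woodruff(2005)]{IW05} P.~Indyk and D.~P. Woodruff. Optimal approximations of the frequency moments of data streams. \emph{STOC}, 2005.
\bibitem[Li et~al.(2021)]{LWW21} Y.~Li, R.~Wang, and D.~P. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SIAM J. Comput.}, 50, 2021.
\bibitem[Li et~al.(2023)]{LLW23} Y.~Li, H.~Lin, and D.~P. Woodruff. $\ell_p$-regression in the arbitrary partition model of communication. \emph{COLT}, 2023.
\bibitem[Lov\'asz and Vempala(2006)]{LV06} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{FOCS}, 2006.
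\bibitem[Lov\'asz and Vempala(2007)]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Struct. Algorithms}, 30, 2007.
\bibitem[Mahabadi et~al.(2022)]{MWZ22} S.~Mahabadi, D.~P. Woodruff, and S.~Zhou. Adaptive sketches for robust regression with importance sampling. arXiv:2207.07822, 2022.
\bibitem[Mai et~al.(2021)]{MMR21} T.~Mai, C.~Musco, and A.~B. Rao. Coresets for classification -- simplified and strengthened. \emph{NeurIPS}, 2021.
\bibitem[Munteanu and Omlor(2024a)]{MO24a} A.~Munteanu and S.~Omlor. Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation. \emph{ICML}, 2024.
\bibitem[Munteanu and Omlor(2024b)]{MO24b} A.~Munteanu and S.~Omlor. Turnstile $\ell_p$ leverage score sampling with applications. \emph{ICML}, 2024.
\bibitem[Munteanu et~al.(2018)]{MSSW18} A.~Munteanu, C.~Schwiegelshohn, C.~Sohler, and D.~P. Woodruff. On coresets for logistic regression. \emph{NeurIPS}, 2018.
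\bibitem[Munteanu et~al.(2021)]{MOW21} A.~Munteanu, S.~Omlor, and D.~P. Woodruff. Oblivious sketching for logistic regression. \emph{ICML}, 2021.
\bibitem[Munteanu et~al.(2022)]{MOP22} A.~Munteanu, S.~Omlor, and C.~Peters. $p$-Generalized probit regression and scalable maximum likelihood estimation via sketching and coresets. \emph{AISTATS}, 2022.
\bibitem[Munteanu et~al.(2023)]{MOW23} A.~Munteanu, S.~Omlor, and D.~P. Woodruff. Almost linear constant-factor sketching for $\ell_1$ and logistic regression. \emph{ICLR}, 2023.
\bibitem[Musco et~al.(2022)]{MMWY22} C.~Musco, C.~Musco, D.~P. Woodruff, and T.~Yasuda. Active linear regression for $\ell_p$ norms and beyond. \emph{FOCS}, 2022.
\bibitem[Price and Woodruff(2011)]{PW11} E.~Price and D.~P. Woodruff. $(1+\eps)$-approximate sparse recovery. \emph{FOCS}, 2011.
\bibitem[Vershynin(2018)]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
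\bibitem[Wang et~al.(2018)]{WZM18} H.~Wang, R.~Zhu, and P.~Ma. Optimal subsampling for large sample logistic regression. \emph{J. Amer. Statist. Assoc.}, 113, 2018.
\bibitem[Woodruff and Yasuda(2023)]{WY23} D.~P. Woodruff and T.~Yasuda. Online Lewis weight sampling. \emph{SODA}, 2023.
\end{thebibliography}

\appendix

\section{PROPERTIES OF $g$}\label{app:g}
\begin{proof}[Proof of Lemma \ref{lem:g}]
We have $g'=\varphi_p/(1-\Phi_p)>0$ and $g''=g'\cdot(g'-\operatorname{sgn}(r)|r|^{p-1})$. For $r>0$,
\[
r^{p-1}(1-\Phi_p(r))<\int_r^\infty t^{p-1}\varphi_p(t)\,dt=\varphi_p(r),
\]
so $g'(r)>r^{p-1}$. Hence $g''$ is continuous and positive, and $g(r)\ge\max\{0,r\}^p/p$. Integration by parts gives $1-\Phi_p(r)=\varphi_p(r)r^{1-p}(1-(p-1)r^{-p}+O(r^{-2p}))$ as $r\to\infty$. It follows that
\begin{align*}
r\to+\infty:&\quad g\sim r^p/p,&&g'\sim r^{p-1},&&g''\sim(p-1)r^{p-2},\\
r\to-\infty:&\quad g\sim\varphi_p|r|^{1-p},&&g'\sim\varphi_p,&&g''\sim\varphi_p|r|^{p-1}.
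\end{align*}
The continuous functions $g'^2/(gg'')$, $g''/g^{1-2/p}$ and $g/(1+|r|^p)$ have finite limits at $\pm\infty$, so they are bounded. Scaling gives (i).

For (ii), we have $g_A''\lesssim A^{1-2/p}$ everywhere. At distance $t$ beyond the junction, with $g,g',g''$ evaluated at the junction,
\[
g_A'^2=g'^2+2g''\cdot(g't+g''t^2/2)\lesssim g''g_A=g_A''g_A .
\]
Scaling again gives the claim.

If $X$ is $\mu$-complex, then $f(\beta)\ge\|X\beta\|_p^p/(p(1+\mu))$, so $f$ has a minimizer. If half of the entries of $X\beta$ are at least $-1$, then $f(\beta)\ge ng(-1)/2$. Otherwise $\|X\beta\|_p^p\ge n/2$. This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:secant}]
(i) Write $h=h_{a,s}$. The function $g(a)+h(t)$ interpolates $g(a+t)$ at $t=0,\pm s$. By convexity it is at most $g(a+t)$ for $|t|\ge s$. For $|t|\le s$ it lies between $g(a+t)$ and $g(a+t)+\delta$, because $g$ lies above the extension of the opposite secant. With $e=r-a$ we get
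\[
g(r+t)-g(r)\ge h(e+t)-h(e)-\delta\ge h(t)-\frac{\delta|e|}{s}-\delta\ge h(t)-2\delta .
\]
(ii) Convexity gives $E\le sg'(a)+\delta$, and $\delta\le E\le g(a+s)$. Also
\[
\delta\ge\int_0^s(s-t)g''(a+t)\,dt\ge\frac{s^2g'(a)^2}{2\kappa\,g(a+s)} .
\]
Hence $E^2\le2s^2g'(a)^2+2\delta^2\le(4\kappa+2)g(a+s)\delta$.

(iii) Since $g^{1/q}$ is $1$-Lipschitz, $g\asymp g(a)$ on $[a-s,a+s]$. So $\delta\lesssim s^2g(a)^{1-2/q}\lesssim\tau^2g(r)$.
\end{proof}

\section{EXPONENTIAL WEIGHTS AND SUBSAMPLING}
\begin{proof}[Proof of Lemma \ref{lem:ew}]
Let $\beta^\circ$ minimize $f$ on $K$, and put $K'=(1-\frac1T)\beta^\circ+\frac1TK$. This set has at least a $T^{-d}$ fraction of the volume of $K$. Telescoping, restricting the integral to $K'$, and applying Jensen's inequality gives
\[
\sum_t\M_{\pi_t}(\ell_t)=-\frac1\eta\ln\E_{\pi_1}e^{-\eta\sum_t\ell_t}\le\frac{d\ln T}{\eta}+\frac1{\operatorname{vol}K'}\int_{K'}\sum_t\ell_t .
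\]
Now take expectations and use \eqref{eq:progress}. The claim follows because $f\le f(\beta^\circ)+\max_Kf/T$ on $K'$, and $f(\bar\beta)\le\frac1T\sum_tf(\beta_t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:label}]
Put $b=\eta\ell(\beta_\pi)\le1/C$ and $\gamma=1/(nT)$. Since $\E\ell=f$, it suffices to show $\E_\pi e^{b-\eta\ell}\le1+O(\gamma^2)$ for every drawn index $i$.

As $g'^2\lesssim gg''$, the function $g^{1/P}$ is convex for a constant $P\in(1,2]$. Let $r=x_i\beta_\pi$ and $U=g'(r)\,x_i(\beta-\beta_\pi)/(Pg(r))$. The tangent of $g^{1/P}$ at $r$ gives $\eta\ell(\beta)\ge b\max\{0,1+U\}^P$. Hence, for a constant $c\in(0,1]$,
\[
\eta\ell(\beta)-b\ge b\,\phi(U),\qquad\phi(u)=\max\{-1,\;Pu+c\min\{u^2,|u|\}\}.
\]
Under $\pi$ the variable $U$ is log-concave. Let $\sigma$ be its standard deviation. Then $|\E U|\le\gamma\sigma$, so \eqref{eq:lc} and the density bound give $\Pr[U\ge\sigma/20]\ge1/4$. Therefore $\E\phi(U)\ge c'\min\{\sigma^2,\sigma\}-2\gamma\sigma$ for a constant $c'>0$. Also $\E\phi(U)^2\le9\,\E U^2\le18\sigma^2$.

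Let $c''=c'/36$ and assume $b\le c''$. If $b\sigma\le c''$, then $18b^2\sigma^2\le\frac{c'}2b\min\{\sigma^2,\sigma\}$. Using $e^{-x}\le1-x+x^2$ for $x\ge-1$, we obtain
\[
\E e^{-b\phi(U)}\le1+b\big(2\gamma\sigma-\tfrac{c'}2\min\{\sigma^2,\sigma\}\big)\le1+O(\gamma^2).
\]
If $b\sigma>c''$, then $\E e^{-b\phi(U)}\le\frac34e^b+\frac14e^{-c''/20}$. This is at most $1$ when $C$ is large.
\end{proof}

\section{ANALYSIS OF THE SKETCH}\label{app:sketch}
\subsection{The Search Region}
\begin{proof}[Proof of Lemma \ref{lem:region}]
In each block and on each level $j$, let $B_j$ be the matrix of bucket sums for the first repetition and the first set of signs. Let $\mathcal N(\beta)$ be the average of $\sum_j2^j\|B_j\beta\|_q^q$ over the blocks. Put $u=X\beta$. For random signs, $\E|\sum\pm u_i|^q\le(\sum u_i^2)^{q/2}\le\sum|u_i|^q$. This gives the bound on the expectation.

Let $u_{(k)}$ be the $k$th largest of the $|u_i|$. Some $k$ satisfies $ku_{(k)}^q\ge\|u\|_q^q/(1+\ln n)$. Choose $j$ with $2^j\le k<2^{j+1}$. By the second moment method, $S_j$ contains one of the $2^j$ largest entries with probability at least $1/2$. By the Paley--Zygmund inequality, the sum in its bucket then has square at least $u_{(k)}^2/2$ with probability at least $1/12$. So each block contributes $\Omega(\|u\|_q^q/\lambda)$ with probability at least $1/24$.

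With $Cd\lambda$ blocks, Chernoff's bound gives $\mathcal N(\beta)\gtrsim\|u\|_q^q/\lambda$ except with probability $e^{-\Omega(Cd\lambda)}$. We always have $\mathcal N(\beta)\le2^{L+1}n\|u\|_q^q$. So it suffices to take a union bound over a net of mesh $2^{-O(\lambda)}$ of the $\ell_q$ unit sphere in the column space of $X$. Such a net has $2^{O(d\lambda)}$ points.
\end{proof}

\subsection{The Progress Made by One Block}
\begin{proof}[Proof of Lemma \ref{lem:block}]
Put $r_i=x_i\beta_\pi$, $\sigma_i=\|x_i\|_\Sigma$ and $t_i=|r_i|+\sigma_i+g(r_i)^{1/q}$. We have $g(r_i)^{1/q}\le g(0)^{1/q}+|r_i|$. In case (i), \eqref{eq:lc} and \eqref{eq:moments} give
\begin{equation}\label{eq:spread}
\E_\pi|x_i(\beta-\beta_\pi)|\ge\sigma_i/6 .
\end{equation}
In case (ii), $\sigma_i=0$. So if the constant in $Y_1$ is large, then
\[
\sum_it_i^q\le Y_1\qquad\text{and}\qquad\|X(\beta-\beta_\pi)\|_q^q\le Y_1\ \text{ for all }\beta\in K.
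\]

\emph{Step 1: a good event.} Let $U_j=\sum_{k\in S_j}\min\{1,t_k^q/\nu_j^q\}$. This is a sum of $\lambda$-wise independent variables in $[0,1]$ with total mean at most $1$. Hence $\E U_j^\lambda\le\lambda!$, and $U_j\le4\lambda$ except with probability $4^{-\lambda}$. Condition on such a set $S_j$, and call $k\in S_j$ \emph{heavy} if $t_k>\nu_j$. There are at most $4\lambda$ heavy rows, and the others satisfy $\sum t_k^2\le4\lambda\nu_j^2$.

Fix $i\in S_j$ and a repetition. With probability at least $0.98$, no other heavy row falls into the bucket of $i$, and the error $e$ of the first estimate satisfies $(e\beta_\pi)^2+\|e\|_\Sigma^2\le\nu_j^2$. This follows from a union bound and Markov's inequality. Except with probability $2^{-\lambda}$, it happens in a majority of the repetitions, and then
\begin{equation}\label{eq:median}
|\bar r_{ij}-r_i|\le\nu_j,\qquad|\bar\sigma_{ij}-\sigma_i|\le\nu_j .
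\end{equation}
If \eqref{eq:median} holds for all rows of $S_j$, then every $k$ with $\bar\sigma_{kj}>2\nu_j$ is heavy. So the repetition sought in step 3 of the decoder exists. The other rows in that bucket have $\sigma_k\le3\nu_j$, and hence $\sum\sigma_k^2\le9\nu_j^2U_j\le36\lambda\nu_j^2$. The choice of this repetition does not depend on the second set of signs. By Khintchine's inequality, the error $e'$ of the chosen second estimate has $\E\|e'\|_\Sigma^{2\lambda}\le(72\lambda^2\nu_j^2)^\lambda$. So $\|e'\|_\Sigma\le12\lambda\nu_j$ except with probability $2^{-\lambda}$.

Let $\G$ be the event that all of this holds for all $j$ and $i\in S_j$, and that all Laplace variables have modulus at most $\lambda$. Then $\Pr[\G^c]=O(nL2^{-\lambda})$.

\emph{Step 2: an idealized decoder.} For the analysis we make two changes. We clip the medians so that \eqref{eq:median} always holds. We also remove $i$ from $I$ unless $|a_{ij}-r_i|\le s_j$ and $|b_{ij}-\sigma_i|\le s_j$ on all levels up to the one where $i$ stops. Neither change has an effect on $\G$. From now on $\ell$, $V$ and $I$ refer to the idealized decoder.

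For $i\in I$, let $J_i$ be its stopping level. Write $s^{(i)}=s_{J_i}$, and let $E_i,\delta_i$ be the quantities $E,\delta$ at $(a_i,s^{(i)})$. Since $g(a_i+s^{(i)})^{1/q}\le t_i+2s_0\lesssim\lambda^2\nu_0$, the slopes of $h_i$ are $O(\lambda^2Y_1^{1-1/q})$. Consequently $V$ and $\sup_K|\ell|$ are always $O(n^22^L\lambda^4Y_1)$. By the choice of $\lambda$, the event $\G^c$ changes the expectations of $V$ and $\M_\pi(\ell)-\E_\pi\ell$ by only $O(Y_1/T)$.

\emph{Step 3: the weights are exact.} Let $\E_i$ and $\Pr_i$ refer to conditioning on $i\in S_L$. Suppose that $\psi$ depends only on the randomness of levels $0,\dots,j$. The selection bits of later levels are independent of it, so $\E[2^j\mathbf 1_{i\in S_j}\psi]=\E_i[\psi]$. Summing over the stopping level gives
\begin{equation}\label{eq:weights}
\E[\mathbf 1_{i\in I}\,w_i\psi_i]=\E_i[\mathbf 1_{i\in I}\,\psi_i]
\end{equation}
for every $\psi_i$ that is determined by the levels up to $J_i$. If $g(r_i)^{1/q}\ge51s_L/\tau$, then $\Pr_i[i\in I]\ge1-O(Le^{-\lambda})$. The remaining rows have total loss $O(n\lambda^42^{-L}Y_1/\eps)$. Therefore
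\begin{equation}\label{eq:cover}
\sum_i\Pr\nolimits_i[i\in I]\,g(r_i)\ge f(\beta_\pi)-O(\lambda^4Y_1/T).
\end{equation}

\emph{Step 4: the value at a fixed $\beta\in K$.} Let $v=\beta-\beta_\pi$ and $\Xi_{ij}=(\sum_{k\in S_j\setminus\{i\}}|x_kv|^q)^{1/q}$. Pairwise independence gives $\E_i\Xi_{ij}\le\nu_j$. Over the second set of signs, $(\hat x_i-x_i)v$ has mean zero and expected modulus at most $\Xi_{iJ_i}$. By Lemma~\ref{lem:secant}(i), the expectation of $h_i(\hat x_iv)$ over these signs is at most
\[
g(x_i\beta)-g(r_i)+2\delta_i+\frac{\delta_i\,\Xi_{iJ_i}}{2s^{(i)}} .
\]
The factors $\delta_i$ and $\Xi_{iJ_i}$ are dependent, and the Laplace noise serves to decouple them. Condition on $i\in S_L$ and on all hash functions. By \eqref{eq:median}, the density of the sequence $(a_{ij},b_{ij})_{j\le L}$ is within a factor $e^{2(L+1)/\lambda}\le e$ of the Laplace density centered at $(r_i,\sigma_i)$. So it is at most $e^2$ times the density of this sequence under $\Pr_i$. The variable $\mathbf 1_{i\in I,J_i=j}\,\delta_i$ is a function of the sequence, and $\Xi_{ij}$ is a function of the hash functions. Thus
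\[
\E_i[\mathbf 1_{i\in I,J_i=j}\,\delta_i\,\Xi_{ij}]\le e^2\nu_j\,\E_i[\mathbf 1_{i\in I,J_i=j}\,\delta_i].
\]
Since $e^2\nu_j\le2s_j$, equation \eqref{eq:weights} yields
\begin{equation}\label{eq:at}
\E\ell(\beta)\le\sum_i\E_i\big[\mathbf 1_{i\in I}\big(g(x_i\beta)-g(r_i)+3\delta_i\big)\big].
\end{equation}

\emph{Step 5: the mean under $\pi$.} By Jensen's inequality over the second set of signs, replacing $\hat x_i$ by $x_i$ can only decrease the expectation of $\ell$. By \eqref{eq:moments}, $\sigma_i\le\nu_0$ and the bound on the slopes, the linear part of $h_i$ has $\pi$-mean $O(\lambda^2Y_1/(nT))$ in modulus. For the other part we use \eqref{eq:spread}. With \eqref{eq:weights} this gives
\begin{equation}\label{eq:mean}
\E\,\E_\pi\ell\ge\sum_i\E_i\Big[\mathbf 1_{i\in I}\,\frac{\delta_i\sigma_i}{12s^{(i)}}\Big]-O(\lambda^2Y_1/T).
\end{equation}

\emph{Step 6: the exponential moment.} Work on $\G$. A row that stops on level $j$ is heavy there, so $|I|\le4\lambda(L+1)\le\lambda^2$. Either it did not stop on level $j-1$, or $j=0$ and $t_i\le\nu_0$. As $s_{j-1}\le2s_j$, in both cases $\sigma_i\lesssim s_j$ and $g(a_i+s_j)\lesssim(s_j/\tau)^q$. Hence
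\begin{equation}\label{eq:bounded}
\|\hat x_i\|_\Sigma\lesssim s^{(i)},\qquad w_i\,g(a_i+s^{(i)})\lesssim W:=\lambda^4Y_1/\tau^q .
\end{equation}
Put $Z=\sum_{i\in I}w_iE_i$. Then $Z\lesssim\lambda^2W$. By Cauchy--Schwarz and Lemma~\ref{lem:secant}(ii), also $Z^2\lesssim\lambda^2W\sum_{i\in I}w_i\delta_i$.

We have $|\ell(\beta)|\le\sum_{i\in I}w_i(E_i/s^{(i)})|\hat x_i(\beta-\beta_\pi)|$. By \eqref{eq:lc}, \eqref{eq:moments}, \eqref{eq:bounded} and the triangle inequality, $\ell$ has subexponential norm $O(Z)$ under $\pi$. Our step size is $\eta=1/(C'\lambda^2W)$ for a constant $C'$ that we may take large. So $\eta Z$ is small, and
\begin{equation}\label{eq:mgf}
\M_\pi(\ell)\ge\E_\pi\ell-O(\eta Z^2)\ge\E_\pi\ell-\sum_{i\in I}w_i\delta_i\qquad\text{on }\G .
\end{equation}

\emph{Step 7: conclusion.} Combining \eqref{eq:weights}, \eqref{eq:at}, \eqref{eq:mean} and \eqref{eq:mgf} with Step 2, we get
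\[
\E[\M_\pi(\ell)-\ell(\beta)]\ge\sum_i\E_i\Big[\mathbf 1_{i\in I}\Big(g(r_i)-g(x_i\beta)+\delta_i\Big(\frac{\sigma_i}{12s^{(i)}}-4\Big)\Big)\Big]-O(\lambda^2Y_1/T).
\]
If row $i$ stopped because $b_{ij}\ge50s_j$, then $\sigma_i\ge49s^{(i)}$ and the term with $\delta_i$ is non-negative. Otherwise Lemma~\ref{lem:secant}(iii) gives $\delta_i\lesssim\eps g(r_i)$. Now (i) follows from \eqref{eq:cover} and $g\ge0$.

For (ii), we have $\sigma_i=0$, so every $i\in I$ has $g(a_i)^{1/q}\ge50s^{(i)}$. Hence $g(a_i)/g(r_i)\in[0.9,1.1]$. By \eqref{eq:weights}, \eqref{eq:cover} and Step 2, the mean of $V\mathbf 1_\G$ lies between $0.9f(\beta_\pi)-O(\lambda^4Y_1/T)$ and $1.1f(\beta_\pi)$. By \eqref{eq:bounded}, $V\mathbf 1_\G=O(\lambda^8Y)$. Chernoff's bound over the $T$ blocks completes the proof.
\end{proof}

\section{LOWER BOUNDS}
We use two standard facts on mutual information. First, if an event has probability at least $0.6$ under the joint law of two variables and at most $e^{-u}$ under the product of their marginals, then their mutual information is at least $0.6u-\ln2$. Second, the information in an observation is at most the expected Kullback--Leibler divergence of its conditional law from any fixed law. Since the instances are random, we may fix the random bits of the algorithm.

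\subsection{Linear Sketches}
\begin{proof}[Proof of Theorem \ref{thm:sketch}(b)]
\emph{The instance.} Put $D=d-1$, $N=\lfloor n/\ln^{2p}n\rfloor$, $n_0=n-N$ and $\mu'=\mu/C_2$. We choose a small constant $c_1$ first, and then large constants $C_1,C_2$. Let
\[
k=\begin{cases}\lfloor\eps^{p/2}N/\mu'\rfloor,&p\le2,\\1,&p>2,\end{cases}\qquad k\omega^p=N/\mu',\qquad k(\alpha\omega)^p=c_1n_0,
\]
where the last two equations define $\omega$ and $\alpha$. Let $\rho=1/(8\sqrt{\ln n})$ and $\gamma=C_1\eps/\rho$. In the range \eqref{eq:range} we have
\[
\omega^2\ge1/\eps,\qquad k\omega^2\ge D/\eps^2,\qquad k\omega\le N,\qquad\alpha\gtrsim\ln^2n,\qquad\gamma\le1/20 .
\]
Draw independently a uniform $k$-subset $B\subset[N]$, a uniform $\theta\in\{\pm D^{-1/2}\}^D$, and standard Gaussian vectors $\zeta_1,\dots,\zeta_N\in\RL^D$. Put $\xi_i=\mathbf 1_{i\in B}-k/N$. The rows of $X$ are
\[
\alpha\,(\omega,\ \zeta_i+\omega\gamma\xi_i\theta)\ \text{ for }i\in B,\qquad\alpha\,(-1,\ \zeta_i+\omega\gamma\xi_i\theta)\ \text{ for }i\in[N]\setminus B,
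\]
and $n_0$ \emph{anchor} rows $(-1,0)$. We write $\beta=(b,v)$. The mean of the rows in $B$ is $\alpha\omega(1,\vartheta)$, where $\vartheta=\gamma'\theta+\frac1{k\omega}\sum_{i\in B}\zeta_i$ and $\gamma'=\gamma(1-k/N)\ge\gamma/2$. With probability $0.99$ all of the following hold:
\begin{itemize}
\item $|\langle\zeta_i,\theta\rangle|\le1/(4\rho)$ for all $i$.
\item $\|\vartheta-\gamma'\theta\|_2\lesssim\sqrt{D/(k\omega^2)}\le\eps$, and hence $\|\vartheta\|_2\le1/8$.
\item For all $v$, $\sum_i|\langle\zeta_i,v\rangle|^p\lesssim N\|v\|_2^p$, and at least a quarter of the $i\notin B$ have $\langle\zeta_i,v\rangle\ge\|v\|_2/2$.
\end{itemize}
The last item uses Chevet's inequality and the uniform convergence of halfspace frequencies \citep[Chapter 8]{Ver18}. They apply since $N\ge CD^{\max\{1,p/2\}}$, and a standard Gaussian exceeds $1/2$ with probability more than $0.3$. Assume these events from now on.

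\emph{The instance is $\mu$-complex.} As $N\alpha^p=c_1\mu'n_0$, we have $\|X\beta\|_p^p\lesssim\mu'n_0\|\beta\|_2^p$. We claim that
\begin{equation}\label{eq:positive}
\sum_{x_i\beta>0}|x_i\beta|^p\gtrsim n_0\|\beta\|_2^p\qquad\text{for all }\beta .
\end{equation}
If $\|v\|_2\ge4|b|$, then a quarter of the rows in $[N]\setminus B$ have $x_i\beta\ge\alpha\|v\|_2/5$. If $\|v\|_2<4|b|$ and $b<0$, then the anchors suffice. In the remaining case the mean of $x_i\beta$ over $B$ is at least $\alpha\omega b/2$, and Jensen's inequality applies. Using \eqref{eq:positive} for $-\beta$ shows that $X$ is $O(\mu')$-complex. So it is $\mu$-complex for large $C_2$.

\emph{An approximate MLE is correlated with $\theta$.} Let $\beta=(b,v)$ be an $\eps$-approximate MLE. We have $f(1,0)\le n_0(g(-1)+O(c_1))$. For small $c_1$ this gives $n_0g(-b)\le f(\beta)\le n_0g(-1/2)$, so $b\ge1/2$. By \eqref{eq:positive} and Lemma~\ref{lem:g}, $\|\beta\|_2\lesssim1$.

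We compare $\beta$ with $\beta'=(b,-\rho b\theta)$. At $\beta'$ the rows in $[N]\setminus B$ have $x_i\beta'\le-\alpha/4$, so their total loss is at most $1$. The values $x_i\beta'$ for $i\in B$ are of order $\alpha\omega$, and differ by $O(\alpha)$ from their mean $t'=\alpha\omega b(1-\rho\langle\vartheta,\theta\rangle)$. In this range $g''\lesssim(\alpha\omega)^{p-2}$ by Appendix~\ref{app:g}. Since $k(\alpha\omega)^{p-2}\alpha^2\le n_0/\omega^2\le\eps n_0$, Taylor's theorem gives
\[
f(\beta')\le n_0g(-b)+kg(t')+O(\eps n_0).
\]
By Jensen's inequality, $f(\beta)\ge n_0g(-b)+kg(t)$ with $t=\alpha\omega(b+\langle\vartheta,v\rangle)$. Also $f(\beta)\le f(\beta')+O(\eps n_0)$. Hence $kg'(t')(t-t')\lesssim\eps n_0$. As $g'(t')\gtrsim(\alpha\omega)^{p-1}$, we get
\[
\langle\vartheta,v\rangle+\rho b\langle\vartheta,\theta\rangle\lesssim\eps,\qquad\text{and so}\qquad\gamma'\big(\langle\theta,v\rangle+\rho b\big)\lesssim\eps=\gamma\rho/C_1 .
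\]
The hidden constants do not depend on $C_1$. For large $C_1$ it follows that $\langle\theta,v\rangle\le-\rho/4$. Thus the unit vector $-v/\|v\|_2$ has inner product $\Omega(\rho)$ with $\theta$.

A successful algorithm achieves this with probability at least $0.6$. For a unit vector independent of $\theta$, the probability is $e^{-\Omega(\rho^2D)}$ by Hoeffding's inequality. Since $d\ge\ln^2n$, the output carries $\Omega(\rho^2D)$ information about $\theta$.

\emph{The measurements carry little information.} Reveal $B$, which is independent of $\theta$. The measurements are then a function of $P(\zeta+\omega\gamma\,\xi\theta^T)$, where $\zeta$ is the Gaussian $N\times D$ matrix. Here $P$ is an orthogonal projection on $\RL^{N\times D}$ of rank at most $M$ that does not depend on $B$. Comparing with the law of $P\zeta$, the information is at most $\frac12\omega^2\gamma^2\,\E\|P(\xi\theta^T)\|_F^2$. We have $\E\xi\xi^T\preceq\frac kNI$ and $\E\theta\theta^T=I/D$, so this is at most $\omega^2\gamma^2kM/(2ND)$. With $k/N=\omega^{-p}/\mu'$ we conclude that
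\[
M\gtrsim\frac{\mu d^2\,\omega^{p-2}}{\eps^2\ln^2n}.
\]
Finally, $\omega^{p-2}\asymp\eps^{1-p/2}$ for $p\le2$, and $\omega^{p-2}=(N/\mu')^{1-2/p}$ for $p>2$. In both cases $M=\tilde\Omega(m_pd)$.
\end{proof}

\subsection{Label Queries}
\begin{proof}[Proof of Theorem \ref{thm:labels}(b)]
Split the points into $d$ groups whose sizes differ by at most one, and give group $j$ the $j$th unit vector as features. Let $\gamma^2=C_1\eps\ln\mu\le1/4$, and draw $\theta\in\{\pm1\}^d$ uniformly. The labels in group $j$ are independent and equal $1$ with probability $4(1+\gamma\theta_j)/\mu$. In the range \eqref{eq:range}, with probability $0.99$ every empirical frequency $\hat q_j$ is within $\gamma/\mu$ of its mean. Then $1/\mu\le\hat q_j\le1/2$, so $X$ is $\mu$-complex.

The average loss in group $j$ is the entropy of $\hat q_j$ plus the divergence $\operatorname{KL}(\hat q_j\,\|\,\Phi_p(\beta_j))$. So $f^*\lesssim n\ln\mu/\mu$. If $\Phi_p(\beta_j)-4/\mu$ does not have the sign $\theta_j$, then the divergence is $\Omega(\gamma^2/\mu)$. For large $C_1$, an $\eps$-approximate MLE therefore determines nine tenths of the signs $\theta_j$. Hence the output carries $\Omega(d)$ information about $\theta$.

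Given $\theta$ and the earlier answers, each new label has divergence $O(\gamma^2/\mu)$ from a Bernoulli variable with mean $4/\mu$. By the chain rule, $\Omega(\mu d/\gamma^2)$ labels are needed.
\end{proof}

\end{document}
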